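# A Short Proof of Universality for Matrix-Valued Functions of Independent Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Götze, Kösters and Tikhomirov on the universality of singular value and eigenvalue distributions of functions of independent random matrices. We also derive their two limit laws for products of spherical matrices from two determinant identities, without free probability or regularized inverses.

## 1. Introduction

The spectrum of a large random matrix often depends on the law of its entries only through their first two moments. The classical instances are due to Wigner [21], Marchenko and Pastur [17] and, for non-Hermitian matrices, Girko [8] and Tao and Vu [20]. Götze, Kösters and Tikhomirov [9] established this universality for matrices
$$\mathbf F=\mathbb F(\mathbf X^{(1)},\dots,\mathbf X^{(m)}),$$
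where $\mathbb F$ is subject to a rank condition and to smoothness conditions. Their main result has a part on singular values and a part on eigenvalues [9, Theorems 3.2 and 4.4]. Its principal application gives both limit laws for the products $\mathbf X^{(1)}(\mathbf X^{(2)})^{-1}\cdots\mathbf X^{(2m-1)}(\mathbf X^{(2m)})^{-1}$ [9, Sections 8.1.7 and 8.2.5]. We prove the main result in Sections 3 and 4 and the application in Section 5. No statement of [9] is used.

The smoothness conditions are formulated along a rotation from truncated entries to truncated Gaussian entries. We therefore keep this form of Lindeberg's method from [9]; compare Chatterjee [6]. We average over all entries but one before expanding, and we use that a truncated Gaussian is still centred. One estimate then replaces the twelve sums of [9].

For eigenvalues, [9] works with Lévy distances, four exceptional events and a random cut-off, and then quotes the replacement principle of [20]. We use instead one exact identity, (4.1), which is a two-sided version of a familiar resolvent formula for the logarithm (see e.g. [1]). Its two error terms play the role of uniform integrability in Bordenave and Chafaï [4]. The replacement principle is proved in a few lines. Sections 3 and 4 rely on textbook facts only.

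The largest saving concerns products of spherical matrices. In [9], and again in Kösters and Tikhomirov [14], the inverses are regularized, the smoothness conditions are verified, and the Gaussian limits are computed by free probability. Bordenave [3] treats the eigenvalues of one ratio with i.i.d. entries by comparison with the known Gaussian case. We need none of these steps. Our starting point is
$$|\det(\mathbf F-\alpha\mathbf I)|=(1+|\alpha|^{2/m})^{mn/2}\,\frac{|\det\mathbf L|}{|\det\mathbf Q|},\tag{1.1}$$
where each of $\mathbf L$ and $\mathbf Q$ has independent centred entries whose variances sum to one along every row and column. By Wigner's theorem the two matrices have the same limiting singular values, so the explicit factor in (1.1) gives the eigenvalue law. A second identity obtains the singular value law for $m$ factors from (1.1) for $m+1$ factors.

Cyclic linearization of products appears in [5] and [18]. For one Gaussian ratio, (1.1) reflects the rotation invariance used by Krishnapur [15]. Determinants with doubly stochastic variances are studied in [19] and, for atomless entries, by Han and Song [12]. Our second identity is a matrix form of a formula of Haagerup and Schultz [11, Section 4]. We have not seen these ideas combined in this way. Like [9], Section 5 imports a polynomial bound on the least singular value. The general $S$-transform formula of [9, Sections 6 and 7] is a separate result, which we neither use nor reprove.

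## 2. General Framework

Fix $m\ge1$ and dimensions $n_0=n,n_1,\dots,n_m$ with $n/n_q\to y_q\in(0,\infty)$. For each $n$, the map $\mathbb F$ sends $m$-tuples of matrices of sizes $n_{q-1}\times n_q$ to $n\times n_m$ matrices. As is implicit in [9], it is of class $C^3$ in the real and imaginary parts of the entries. Its value at a tuple $\mathbf Z$ is denoted by $\mathbf F_{\mathbf Z}$.

We label entries by $e=(q,j,k)$ and identify $\mathbb C$ with $\mathbb R^2$. The tuples $\mathbf X$ and $\mathbf Y$ have entries $n_q^{-1/2}X_e$ and $n_q^{-1/2}Y_e$, all independent. Here $\mathbf EX_e=0$, $\mathbf E|X_e|^2=1$, and $Y_e$ is a centred Gaussian vector with the same covariance matrix as $X_e$.

The *Lindeberg condition* is
$$L_n(\tau):=\frac1{n^2}\sum_e\mathbf E|X_e|^2\,\mathbb I\{|X_e|>\tau\sqrt n\}\to0\quad\text{for all }\tau>0.\tag{2.1}$$
The *rank condition* is that, for all tuples $\mathbf Z,\mathbf W$,
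$$\operatorname{rank}(\mathbf F_{\mathbf Z}-\mathbf F_{\mathbf W})\le C\sum_{q=1}^m\operatorname{rank}(\mathbf Z^{(q)}-\mathbf W^{(q)}).\tag{2.2}$$

For a matrix $\mathbf A$ with $N$ rows, let $s_1\ge\dots\ge s_N$ be the eigenvalues of $(\mathbf A\mathbf A^*)^{1/2}$. The Stieltjes transform of their symmetrized distribution is
$$\mathfrak m(z,\mathbf A)=\frac1N\sum_{j=1}^N\frac{z}{s_j^2-z^2}.$$
If $\mathbf A$ is square, $\mu_{\mathbf A}$ denotes its empirical eigenvalue distribution, and
$$\Lambda(\mathbf A)=\frac1N\log|\det\mathbf A|,\qquad\text{so that}\qquad\Lambda(\mathbf A-\alpha\mathbf I)=\int\log|\alpha-\lambda|\,d\mu_{\mathbf A}(\lambda).$$
Limits of random quantities are in probability as $n\to\infty$. The constants $C,c>0$ do not depend on $n$.

## 3. Universality of Singular Value Distributions

Assume (2.1), and fix $\tau=\tau_n\to0$ with $\tau_n\ge n^{-1/3}$ and $L_n(\tau_n)\tau_n^{-4}\to0$. Put $\widehat X_e=X_e\mathbb I\{|X_e|\le\tau\sqrt n\}$, and define $\widehat Y_e$ likewise. The choice of $\tau$ and the Gaussian tail bound give
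$$\sum_e\ell_e=o(n^2\tau^4),\qquad \ell_e:=\mathbf E|X_e-\widehat X_e|^2+\mathbf E|Y_e-\widehat Y_e|^2.\tag{3.1}$$

Fix non-random $n\times n_m$ matrices $\mathbf B$ and a point $z$ with $\operatorname{Im}z>0$. For a tuple $\mathbf Z$ set
$$f(\mathbf Z)=\mathfrak m(z,\mathbf F_{\mathbf Z}+\mathbf B),\qquad
\mathbf V=\begin{bmatrix}\mathbf O&\mathbf F_{\mathbf Z}+\mathbf B\\(\mathbf F_{\mathbf Z}+\mathbf B)^*&\mathbf O\end{bmatrix},\qquad\mathbf R=(\mathbf V-z\mathbf I)^{-1}.$$
Then $\operatorname{Tr}\mathbf R-2nf(\mathbf Z)$ does not depend on $\mathbf Z$.

**Lemma 3.1.** *Under (2.1) and (2.2), $\mathbf E|f(\mathbf X)-\mathbf Ef(\widehat{\mathbf X})|\le C(\tau^2+n^{-1/2})$, and the same holds for $\mathbf Y$.*

*Proof.* A Hermitian perturbation of rank $r$ changes $\operatorname{Tr}\mathbf R$ by at most $\pi r/\operatorname{Im}z$, by [2, Theorem A.43] and integration by parts. Hence
$$|f(\mathbf Z)-f(\mathbf W)|\le\frac Cn\sum_q\operatorname{rank}(\mathbf Z^{(q)}-\mathbf W^{(q)}).\tag{3.2}$$
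The expected number of entries altered by truncation is at most $\sum_e\ell_e/(n\tau^2)$, so $\mathbf E|f(\mathbf X)-f(\widehat{\mathbf X})|\le C\tau^2$. Moreover, $\widehat{\mathbf X}$ consists of $O(n)$ independent rows, and resampling one of them changes $f$ by at most $C/n$. The Efron–Stein inequality gives $\operatorname{Var}f(\widehat{\mathbf X})\le C/n$. ∎

For $0\le\varphi\le\pi/2$, let $\mathbf Z(\varphi)$ have the entries
$$Z_e=n_q^{-1/2}(\widehat X_e\cos\varphi+\widehat Y_e\sin\varphi).$$
Write $D$ for the derivative in $Z_e\in\mathbb R^2$, and put
$$g_e=\Big(\operatorname{Tr}\frac{\partial\mathbf V}{\partial\operatorname{Re}Z_e}\mathbf R^2,\ \operatorname{Tr}\frac{\partial\mathbf V}{\partial\operatorname{Im}Z_e}\mathbf R^2\Big)=-2n\,Df.$$
Let $\theta$ be uniform on $[0,1]$ and independent of everything else. Let $D^rg_e(\theta)$ be the value of $D^rg_e$ at $\mathbf Z(\varphi)$ with $Z_e$ replaced by $\theta Z_e$. The six smoothness conditions of [9] read
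$$\sup_{e,\varphi}\big\|\mathbf E\{D^rg_e(\theta)\mid X_e,Y_e\}\big\|_\infty\le A_r,\qquad r=0,1,2,\tag{3.3}$$
with constants that may depend on $z$ but not on $n$. The conditional expectation is the function of $(X_e,Y_e)$ obtained by integrating out the other variables, and $\|\cdot\|_\infty$ is its supremum norm. This includes the value at $(0,0)$, which the proof in [9] also uses. Essential suprema are discussed in Remark 3.3.

**Theorem 3.2.** *Assume (2.1), (2.2) and (3.3). Then*
$$\mathfrak m(z,\mathbf F_{\mathbf X}+\mathbf B)-\mathfrak m(z,\mathbf F_{\mathbf Y}+\mathbf B)\to0\quad\text{in probability.}$$

*Proof.* By Lemma 3.1, it suffices to show that $\frac d{d\varphi}\mathbf Ef(\mathbf Z(\varphi))=O(\tau)$ uniformly in $\varphi$.

Let $h_e(w)$ be the expectation of $-2nf(\mathbf Z(\varphi))$ when the entry $Z_e$ is frozen at $w\in\mathbb R^2$. Put $\dot Z_e=dZ_e/d\varphi$. The entries are bounded and independent, so
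$$\frac d{d\varphi}\mathbf Ef(\mathbf Z(\varphi))=-\frac1{2n}\sum_e\mathbf E\big[\dot Z_e\cdot Dh_e(Z_e)\big].\tag{3.4}$$

Condition (3.3) says that $|\int_0^1D^{r+1}h_e(\theta w)\,d\theta|\le C$ for $r=0,1,2$ and all $w$ in a disc about $0$ that contains the values of $Z_e$. Taking $w=0$ bounds $Dh_e(0)$ and $D^2h_e(0)$. Taking $r=2$ gives $|D^2h_e(w)-D^2h_e(0)|\le C|w|$ on the disc. One more integration yields
$$Dh_e(w)=a_e+H_ew+O(|w|^2),\qquad|a_e|+\|H_e\|\le C.\tag{3.5}$$

By symmetry $\mathbf E\widehat Y_e=0$. Since $X_e$ is centred and has the covariance of $Y_e$,
$$\begin{aligned}
\mathbf E\dot Z_e&=-n_q^{-1/2}\sin\varphi\;\mathbf E\widehat X_e=O\big(\ell_e\sin\varphi/(n\tau)\big),\\
\mathbf E\dot Z_eZ_e^T&=n_q^{-1}\sin\varphi\cos\varphi\;\mathbf E\big(\widehat Y_e\widehat Y_e^T-\widehat X_e\widehat X_e^T\big)=O(\ell_e/n),\\
\mathbf E|\dot Z_e||Z_e|^2&\le C\tau\,\mathbf E|Z_e|^2=O(\tau/n).
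\end{aligned}\tag{3.6}$$
By (3.5), (3.6) and (3.1), the modulus of (3.4) is at most $Cn^{-2}\sum_e(\ell_e/\tau+\tau)\le C\tau$. ∎

**Remark 3.3.** This remark is not needed later. Suppose that (3.3) holds only as an essential supremum. If it holds for each fixed $\theta$, Taylor's formula gives (3.5) on the support of $Z_e$, and the proof is unchanged. If it holds only after averaging over $\theta$, we obtain the conclusion provided $\tau_n$ was chosen so that also $L_n(\varepsilon\tau_n)\to0$ for every $\varepsilon>0$. Every sufficiently slow sequence has this property.

To see this, restrict $h_e$ to the line or plane that supports $Y_e$, and hence $X_e$. By continuity, (3.3) holds on the support $S$ of $Z_e$, so $|Dh_e(w)-Dh_e(0)|\le C|w|$ on $S$. Since $\mathbf E|\widehat X_e|^2\le1$, the set $S$ contains a ball of radius $b=\tau\sin\varphi\sqrt{n/n_q}$ whose centre has modulus at most $n_q^{-1/2}$. The oscillation of $h_e$ is bounded by (3.2), and integration along the diameters of this ball gives $|Dh_e(0)|\le C/b$. By the first line of (3.6), the derivative (3.4) is therefore bounded uniformly in $n$ and $\varphi$.

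For fixed $\varphi>0$ and large $n$, the set $S$ contains the ball $|w|\le b/2$, where (3.5) follows as before. On the rest of $S$ the remainder is $O(|w|)$. This adds to (3.4) at most a constant times the Lindeberg ratios of $\mathbf X$ and $\mathbf Y$ at level $\frac14\tau\sin\varphi$, and these tend to zero. Dominated convergence in $\varphi$ finishes the argument.

## 4. Universality of Eigenvalue Distributions

In this section $n_m=n$. We recall three conditions from [9] on a sequence of random $n\times n$ matrices $\mathbf F$.

- **(C0)** For some $p>0$, the averages $\frac1n\sum_js_j^p(\mathbf F)$ are bounded in probability.
- **(C1)** For each $\alpha\in\mathbb C$ there is $Q>0$ with $\Pr\{s_n(\mathbf F-\alpha\mathbf I)\le n^{-Q}\}\to0$.
- **(C2)** For each $\alpha\in\mathbb C$ there is $\gamma\in(0,1)$ such that, whenever $\delta_n\to0$,
$$\frac1n\sum_{n-n\delta_n<j\le n-n^\gamma}|\log s_j(\mathbf F-\alpha\mathbf I)|\to0 .$$

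In (C0) we may decrease $p$, and we always take $p\le1$.

**Theorem 4.1.** *Assume (2.1) and (2.2), and assume (3.3) for $\mathbf B=\alpha\mathbf I$, all $\alpha\in\mathbb C$ and all $z$ with $\operatorname{Im}z>0$. Let $\mathbf F_{\mathbf X}$ and $\mathbf F_{\mathbf Y}$ satisfy (C0), (C1) and (C2). Then, for every bounded continuous $\psi$,*
$$\int\psi\,d\mu_{\mathbf F_{\mathbf X}}-\int\psi\,d\mu_{\mathbf F_{\mathbf Y}}\to0\quad\text{in probability.}$$

For an $N\times N$ matrix $\mathbf A$ and $0<t<1$, put
$$\rho_t^\pm(\mathbf A)=\frac1{2N}\sum_{j=1}^N\log(1+t^2s_j^{\pm2}).$$
Integrating $y/(s_j^2+y^2)$ gives, for invertible $\mathbf A$,
$$\Lambda(\mathbf A)=\log\frac1t-\int_t^{1/t}\operatorname{Im}\mathfrak m(iy,\mathbf A)\,dy+\rho_t^+(\mathbf A)-\rho_t^-(\mathbf A).\tag{4.1}$$
Call a sequence of random matrices *regular* if $\rho_{t_n}^\pm\to0$ for every non-random sequence $t_n\to0$. Since $\frac12\log(1+x^2)\le x^p/p$ for $0<p\le1$, we have
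$$\rho_t^\pm(\mathbf A)\le\frac{t^p}{pN}\sum_{j=1}^Ns_j^{\pm p}.\tag{4.2}$$

**Lemma 4.2.** *If $\mathbf A$ and $\mathbf A'$ are regular and $\mathfrak m(iy,\mathbf A)-\mathfrak m(iy,\mathbf A')\to0$ for each $y>0$, then $\Lambda(\mathbf A)-\Lambda(\mathbf A')\to0$.*

*Proof.* As $|\mathfrak m(iy,\cdot)|\le1/y$, dominated convergence gives
$$\mathbf E\int_t^{1/t}|\mathfrak m(iy,\mathbf A)-\mathfrak m(iy,\mathbf A')|\,dy\to0$$
for each fixed $t$. Hence this also holds along some sequence $t_n\to0$. Apply (4.1) with $t=t_n$. ∎

The next lemma is the replacement principle of [20, Theorem 2.1], with an arbitrary positive moment.

**Lemma 4.3.** *Let $\mu_n,\nu_n$ be random probability measures on $\mathbb C$ such that $M_n=\int(1+|\lambda|^p)\,d(\mu_n+\nu_n)$ is bounded in probability for some $p>0$. Suppose that*
$$u_n(\alpha):=\int\log|\alpha-\lambda|\,d(\mu_n-\nu_n)(\lambda)\to0$$
*for almost every $\alpha$. Then $\int\psi\,d(\mu_n-\nu_n)\to0$ for every bounded continuous $\psi$.*

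*Proof.* Let $K$ be a disc. Since $\int_K\log^2|\alpha-\lambda|\,d^2\alpha\le C(1+|\lambda|^p)$, Jensen's inequality gives $\int_K(1+|u_n|)^2\le CM_n$. By Fubini's theorem and bounded convergence, $\mathbf E\int_K\min(|u_n|,1)\to0$. The Cauchy–Schwarz inequality now yields
$$\Big(\int_K|u_n|\Big)^2\le\int_K\min(|u_n|,1)\cdot\int_K(1+|u_n|)^2\to0.$$
For smooth $\psi$ with compact support, it follows that $\int\psi\,d(\mu_n-\nu_n)=\frac1{2\pi}\int u_n\,\Delta\psi\to0$. The general case follows by approximation, because $(\mu_n+\nu_n)\{|\lambda|>R\}\le M_nR^{-p}$. ∎

*Proof of Theorem 4.1.* Fix $\alpha$, and let $\mathbf A$ be $\mathbf F_{\mathbf X}-\alpha\mathbf I$ or $\mathbf F_{\mathbf Y}-\alpha\mathbf I$. We show that $\mathbf A$ is regular. Let $t=t_n\to0$. The shift changes each singular value by at most $|\alpha|$, so $\rho_t^+(\mathbf A)\to0$ by (C0) and (4.2).

Put $\delta=1/\log(1/t)$ and $\log^-s=\max(-\log s,0)$. Then
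$$\eta:=\frac1n\sum_{j>n-n\delta}\log^-s_j(\mathbf A)\to0.$$
Indeed, (C2) covers the indices $j\le n-n^\gamma$. By (C1), the others contribute $O(n^{\gamma-1}\log n)$ with probability tending to one.

The sum defining $\eta$ runs over the $\lceil n\delta\rceil$ smallest singular values. Every other singular value therefore satisfies $\log^-s_j\le\eta/\delta$, that is, $s_j\ge t^\eta$. Using $\frac12\log(1+t^2/s^2)\le1+\log^-s$ for the smallest ones, we obtain
$$\rho_t^-(\mathbf A)\le\frac{\lceil n\delta\rceil}n+\eta+t^{2-2\eta}\to0.$$

Theorem 3.2 and Lemma 4.2 now give $\Lambda(\mathbf F_{\mathbf X}-\alpha\mathbf I)-\Lambda(\mathbf F_{\mathbf Y}-\alpha\mathbf I)\to0$. Weyl's inequality $\sum|\lambda_j|^p\le\sum s_j^p$ and (C0) supply the moment bound in Lemma 4.3, which completes the proof. ∎

## 5. Application: Products of Independent Spherical Matrices

Let $\mathbf X^{(q)}=(n^{-1/2}X^{(q)}_{jk})$, $q=1,\dots,2m$, be $n\times n$ matrices. Assume that all $X^{(q)}_{jk}$ are independent and centred, that $\mathbf E|X^{(q)}_{jk}|^2=1$, and that
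$$\lim_{a\to\infty}\ \sup_{n,q,j,k}\mathbf E|X^{(q)}_{jk}|^2\,\mathbb I\{|X^{(q)}_{jk}|>a\}=0.\tag{5.1}$$
Unlike [9], we do not restrict the covariance of the real and imaginary parts. Put
$$\mathbf S_q=\mathbf X^{(2q-1)}(\mathbf X^{(2q)})^{-1},\qquad\mathbf F=\mathbf S_1\cdots\mathbf S_m.$$
All inverses below exist with probability tending to one, and identities are asserted on that event. The inverse of a singular matrix is taken to be $\mathbf O$.

**Theorem 5.1.** *The following limits hold weakly in probability.*

*(a) The measures $\mu_{\mathbf F}$ converge to the law $\mu$ on $\mathbb C$ with density*
$$\frac1{\pi m\,|\lambda|^{2-2/m}\,(1+|\lambda|^{2/m})^2}.$$

*(b) With $\kappa=m/(m+1)$, the measures $\mu_{\mathbf F\mathbf F^*}$ converge to the law on $(0,\infty)$ with density*
$$p_m(x)=\frac{\sin\pi\kappa}{\pi x^\kappa\,\big(x^{2-2\kappa}-2x^{1-\kappa}\cos\pi\kappa+1\big)}.$$

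Let $\mathcal C$ be the class of sequences of square random matrices that satisfy (C0). By Lemma A.1, it is closed under linear combinations, products and the formation of block matrices. It contains $\mathbf X^{(q)}$, and it contains $(\mathbf X^{(q)}-\mathbf M)^{-1}$ whenever $\mathbf M\in\mathcal C$ is independent of $\mathbf X^{(q)}$. In particular, $\mathbf F\in\mathcal C$.

We use Wigner's theorem in the following form ([7, Theorem 1.6 and Lemma 1.3]; see [10] for real entries). Let $(w_{jk})$ be $N\times N$ Hermitian matrices with independent centred entries on and above the diagonal. Suppose that $\sum_k\mathbf E|w_{jk}|^2=1$ for all $j$, and that $N^{-1}\sum_{j,k}\mathbf E|w_{jk}|^2\mathbb I\{|w_{jk}|>\varepsilon\}\to0$ for all $\varepsilon>0$. Then their spectral distributions converge almost surely to the semicircle law.

Call a square matrix $\mathbf L$, whose size is a fixed multiple of $n$, *balanced* if:

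- its entries are independent and centred;
- their variances sum to one along each row and each column;
- the variables $\sqrt nL_{jk}$ satisfy (5.1).

**Lemma 5.2.** *If $\mathbf L$ and $\mathbf L'$ are balanced and have inverses in $\mathcal C$, then $\Lambda(\mathbf L)-\Lambda(\mathbf L')\to0$. The two matrices need not be independent.*

*Proof.* The average of the $s_j^2(\mathbf L)$ has expectation one. So $\mathbf L$ is regular by (4.2), and so is $\mathbf L'$. Apply Wigner's theorem to $\begin{bmatrix}\mathbf O&\mathbf L\\\mathbf L^*&\mathbf O\end{bmatrix}$ and to its analogue for $\mathbf L'$. It shows that $\mathfrak m(iy,\mathbf L)$ and $\mathfrak m(iy,\mathbf L')$ have the same limit, and Lemma 4.2 applies. ∎

### 5.1. Distribution of Eigenvalues

**Proposition 5.3.** *For every $\alpha\in\mathbb C$, we have $\Lambda(\mathbf F-\alpha\mathbf I)\to\frac m2\log(1+|\alpha|^{2/m})$.*

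*Proof.* Consider $m\times m$ block matrices, with block indices taken modulo $m$. Let $\mathbf P$ have the blocks $\mathbf X^{(2q-1)}$ in the positions $(q,q+1)$, and let $\mathbf Q$ have the blocks $\mathbf X^{(2q)}$ in the positions $(q+1,q+1)$. All other blocks vanish. Choose $\beta$ with $\beta^m=\alpha$. The matrices $\mathbf P$ and $\mathbf Q$ are independent and balanced, so
$$\mathbf L=\frac{\mathbf P-\beta\mathbf Q}{\sqrt{1+|\beta|^2}}$$
is balanced as well.

The matrix $\mathbf T=\mathbf P\mathbf Q^{-1}$ has the blocks $\mathbf S_q$ in the positions $(q,q+1)$. Block elimination gives $\det(\beta\mathbf I-\mathbf T)=\det(\alpha\mathbf I-\mathbf F)$. Since $\mathbf P-\beta\mathbf Q=(\mathbf T-\beta\mathbf I)\mathbf Q$, we obtain (1.1), that is,
$$\Lambda(\mathbf F-\alpha\mathbf I)=\frac m2\log(1+|\beta|^2)+m\big(\Lambda(\mathbf L)-\Lambda(\mathbf Q)\big).$$

As $\mathbf Q^{-1}\in\mathcal C$, Lemma 5.2 finishes the proof once we know that $\mathbf L^{-1}\in\mathcal C$. We have
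$$(\mathbf P-\beta\mathbf Q)^{-1}=\mathbf Q^{-1}\Big(\sum_{k=0}^{m-1}\beta^{m-1-k}\mathbf T^k\Big)(\mathbf T^m-\alpha\mathbf I)^{-1}.$$
The matrix $\mathbf T^m$ is block diagonal. Its $q$th block is $\mathbf X^{(2q-1)}\mathbf M_q$, where $\mathbf M_q$ is a product of the other $2m-1$ matrices, each raised to the power $\pm1$. Thus $\mathbf M_q^{-1}$ lies in $\mathcal C$ and is independent of $\mathbf X^{(2q-1)}$. By Lemma A.1,
$$(\mathbf X^{(2q-1)}\mathbf M_q-\alpha\mathbf I)^{-1}=\mathbf M_q^{-1}(\mathbf X^{(2q-1)}-\alpha\mathbf M_q^{-1})^{-1}\in\mathcal C,$$
and hence $\mathbf L^{-1}\in\mathcal C$. ∎

*Proof of Theorem 5.1(a).* The law $\mu$ is rotation invariant, and $\mu\{|\lambda|>r\}=(1+r^{2/m})^{-1}$. So it has moments of all orders $0<p<2/m$. For $\alpha\ne0$,
$$\int\log|\alpha-\lambda|\,d\mu=\int\log\max(|\alpha|,|\lambda|)\,d\mu=\log|\alpha|+\int_{|\alpha|}^\infty\frac{dr}{r(1+r^{2/m})}=\frac m2\log(1+|\alpha|^{2/m}).$$
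Since $\mathbf F\in\mathcal C$, Weyl's inequality and Proposition 5.3 allow us to apply Lemma 4.3 with $\mu_n=\mu_{\mathbf F}$ and $\nu_n=\mu$. ∎

### 5.2. Distribution of Singular Values

*Proof of Theorem 5.1(b).* Let $\mathbf G_1,\mathbf G_2$ be $n\times n$ matrices with i.i.d. rotation invariant complex Gaussian entries of variance $1/n$, independent of each other and of all $\mathbf X^{(q)}$. Fix $t>0$. The $n\times2n$ matrix $(\mathbf F\mathbf F^*+t\mathbf I)^{-1/2}\,[\,\mathbf F,\ -\sqrt t\,\mathbf I\,]$ has orthonormal rows. Conditioning on $\mathbf F$, we see that
$$\mathbf G:=(\mathbf F\mathbf F^*+t\mathbf I)^{-1/2}(\mathbf F\mathbf G_1-\sqrt t\,\mathbf G_2)$$
has the same law as $\mathbf G_2$. Lemma 5.2 gives $\Lambda(\mathbf G)-\Lambda(\mathbf G_2)\to0$. By definition of $\mathbf G$,
$$(\mathbf F\mathbf F^*+t\mathbf I)^{1/2}\,\mathbf G=(\mathbf F\mathbf G_1\mathbf G_2^{-1}-\sqrt t\,\mathbf I)\,\mathbf G_2.$$
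Here $\mathbf F\mathbf G_1\mathbf G_2^{-1}$ is a product of $m+1$ independent spherical factors. Taking determinants and applying Proposition 5.3 to this product, we find
$$\int\log(x+t)\,d\mu_{\mathbf F\mathbf F^*}(x)\to(m+1)\log\big(1+t^{1/(m+1)}\big).$$
The left side is concave in $t$, so its derivative lies between difference quotients. Hence the derivatives converge too:
$$\int\frac{d\mu_{\mathbf F\mathbf F^*}(x)}{x+t}\to\frac1{t+t^\kappa},\qquad t>0.\tag{5.2}$$

The function $(t+t^\kappa)^{-1}$ is analytic on $\mathbb C\setminus(-\infty,0]$. It is $O(|t|^{-\kappa})$ at zero and asymptotic to $1/t$ at infinity. Its imaginary part at $t=xe^{-i\pi}$ equals $\pi p_m(x)$. Cauchy's formula on a keyhole contour therefore gives
$$\frac1{t+t^\kappa}=\int_0^\infty\frac{p_m(x)}{x+t}\,dx.$$
Multiplying by $t$ and letting $t\to\infty$ shows that $p_m$ is a probability density. The constants and the functions $(x+t)^{-1}$, $t>0$, span a dense subspace of $C[0,\infty]$, so (5.2) proves (b). ∎

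## Appendix A. Bounds on Singular Values

For i.i.d. entries, the lemma below is due to Bordenave [3], and its proof follows Tao and Vu [20]. We give the argument under (5.1). It uses two published estimates, in which the constants depend only on $a$.

**Least singular value** ([4, Lemma A.1]). Let $\boldsymbol\Xi$ be an $n\times n$ matrix with independent complex entries $\xi$ such that $\Pr\{|\xi|\le a\}\ge\frac12$ and $\operatorname{Var}(\xi\,\mathbb I\{|\xi|\le a\})\ge\frac12$. Then, for non-random $\mathbf M$, $n\ge C$, $s\ge1$ and $0<t\le1$,
$$\Pr\{s_n(\boldsymbol\Xi+\mathbf M)\le t/\sqrt n,\ s_1(\boldsymbol\Xi+\mathbf M)\le s\}\le C\sqrt{\log(Cs)}\,\big(ts^2+n^{-1/2}\big).\tag{A.1}$$

**Talagrand's inequality** (see [16, Section 4.2]). Let $\Phi\ge0$ be a convex $1$-Lipschitz function of independent complex variables bounded by $a$. Then $\Phi$ has Gaussian tails about its median, and consequently
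$$\Pr\{|\Phi-(\mathbf E\Phi^2)^{1/2}|\ge u\}\le Ce^{-cu^2}.\tag{A.2}$$

**Lemma A.1.** *(a) The class $\mathcal C$ is closed under linear combinations, products and the formation of block matrices from a fixed number of $n\times n$ blocks.*

*(b) Let $\mathbf X$ be one of the matrices $\mathbf X^{(q)}$ of Section 5, and let $\mathbf M\in\mathcal C$ be independent of $\mathbf X$. Then $\mathbf X\in\mathcal C$, the matrix $\mathbf X-\mathbf M$ is invertible with probability tending to one, and $(\mathbf X-\mathbf M)^{-1}\in\mathcal C$.*

*Proof.* (a) By [13, Theorem 3.3.16],
$$s_{2j-1}(\mathbf A+\mathbf B)\le s_j(\mathbf A)+s_j(\mathbf B),\qquad s_{2j-1}(\mathbf A\mathbf B)\le s_j(\mathbf A)s_j(\mathbf B).$$
This settles sums and, after halving $p$, products. A block matrix is a sum of matrices with one non-zero block.

(b) We have $\mathbf X\in\mathcal C$ because $\mathbf E\frac1n\sum_js_j^2(\mathbf X)=1$. By (5.1), we can fix $a$ such that every entry $\xi$ of $\sqrt n\,\mathbf X$ satisfies the hypotheses of (A.1), as well as $\operatorname{Var}(\xi\mid|\xi|\le a)\ge\frac12$.

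Since $\mathbf X-\mathbf M\in\mathcal C$, there is $K>0$ such that $\sqrt n\,s_1(\mathbf X-\mathbf M)\le n^K$ with probability tending to one. Apply (A.1) conditionally on $\mathbf M$, with $s=n^K$ and $t=n^{-2K-1}$. With probability tending to one,
$$s_n(\mathbf X-\mathbf M)\ge n^{-Q},\qquad Q=2K+2.\tag{A.3}$$

Next, let $\xi=(\xi_k)$ be a row of $\sqrt n\,\mathbf X$, let $v$ be a fixed vector, and let $\Pi$ be a fixed orthogonal projection of rank $i$. Put $J=\{k:|\xi_k|\le a\}$. Since $\sum_k\Pi_{kk}^2\le\sum_k\Pi_{kk}=i$, Hoeffding's inequality gives $\sum_{k\in J}\Pi_{kk}\ge i/4$ except with probability $e^{-i/8}$. Condition on such a set $J$ and on the coordinates outside it. The conditional mean of $\|\Pi(\xi-v)\|^2$ is then at least $\frac12\sum_{k\in J}\Pi_{kk}\ge i/8$. By (A.2),
$$\Pr\{\|\Pi(\xi-v)\|^2\le i/16\}\le Ce^{-ci}.\tag{A.4}$$

Let $\mathbf A_i$ consist of the first $n-i$ rows of $\mathbf X-\mathbf M$. Let $d_{ij}$ be the distance from its $j$th row to the span of its other rows, which has codimension greater than $i$. Condition on $\mathbf M$ and on those rows, and apply (A.4). Outside an event of probability $Cn^2e^{-c\sqrt n}$, we get $d_{ij}^2\ge i/(16n)$ for all $j$ and all $\sqrt n\le i<n/2$.

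The diagonal entries of $(\mathbf A_i\mathbf A_i^*)^{-1}$ are the numbers $d_{ij}^{-2}$. Together with interlacing, this gives
$$i\,s_{n-2i}^{-2}(\mathbf X-\mathbf M)\le i\,s_{n-2i}^{-2}(\mathbf A_i)\le\operatorname{Tr}(\mathbf A_i\mathbf A_i^*)^{-1}\le16n^2/i.$$
Taking $i=\lfloor k/2\rfloor$, we obtain $s_{n-k}(\mathbf X-\mathbf M)\ge k/(12n)$ for $3\sqrt n\le k<n$. For the remaining $k$ we use (A.3). With $p=1/(2Q)$ and probability tending to one,
$$\frac1n\sum_{j=1}^ns_j^{-p}(\mathbf X-\mathbf M)\le4n^{Qp-1/2}+\frac1n\sum_{k=1}^n\Big(\frac{12n}k\Big)^p\le C.\qquad∎$$

## References

[1] Alt, J.; Erdős, L.; Krüger, T. *Local inhomogeneous circular law.* Ann. Appl. Probab. 28, 2018, 148–203.

[2] Bai, Z.; Silverstein, J. W. *Spectral analysis of large dimensional random matrices.* Second edition. Springer, 2010.

[3] Bordenave, Ch. *On the spectrum of sum and product of non-Hermitian random matrices.* Electron. Commun. Probab. 16, 2011, 104–113.

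[4] Bordenave, Ch.; Chafaï, D. *Around the circular law.* Probab. Surv. 9, 2012, 1–89.

[5] Burda, Z.; Janik, R. A.; Waclaw, B. *Spectrum of the product of independent random Gaussian matrices.* Phys. Rev. E 81, 2010, 041132.

[6] Chatterjee, S. *A generalization of the Lindeberg principle.* Ann. Probab. 34, 2006, 2061–2076.

[7] Chin, C. W. *Necessary and sufficient conditions for convergence to the semicircle distribution.* arXiv:2105.09519.

[8] Girko, V. L. *The circular law.* Teor. Veroyatnost. i Primenen. 29, 1984, 669–679.

[9] Götze, F.; Kösters, H.; Tikhomirov, A. *Asymptotic spectra of matrix-valued functions of independent random matrices and free probability.* arXiv:1408.1732.

[10] Götze, F.; Naumov, A.; Tikhomirov, A. *Limit theorems for two classes of random matrices with dependent entries.* Theory Probab. Appl. 59, 2015, 23–39.

[11] Haagerup, U.; Schultz, H. *Invariant subspaces for operators in a general II₁-factor.* Publ. Math. IHÉS 109, 2009, 19–111.

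[12] Han, Y.; Song, Z. *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices.* arXiv:2611.25547.

[13] Horn, R.; Johnson, Ch. *Topics in matrix analysis.* Cambridge University Press, 1991.

[14] Kösters, H.; Tikhomirov, A. *Limiting spectral distributions of sums of products of non-Hermitian random matrices.* arXiv:1506.04436.

[15] Krishnapur, M. *From random matrices to random analytic functions.* Ann. Probab. 37, 2009, 314–346.

[16] Ledoux, M. *The concentration of measure phenomenon.* American Mathematical Society, 2001.

[17] Marchenko, V.; Pastur, L. *Distribution of eigenvalues for some sets of random matrices.* Math. USSR Sbornik 1, 1967, 457–483.

[18] O'Rourke, S.; Soshnikov, A. *Products of independent non-Hermitian random matrices.* arXiv:1012.4497.

[19] Rudelson, M.; Zeitouni, O. *Singular values of Gaussian matrices and permanent estimators.* Random Structures Algorithms 48, 2016, 183–212.

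[20] Tao, T.; Vu, V. *Random matrices: universality of ESDs and the circular law.* With an appendix by M. Krishnapur. Ann. Probab. 38, 2010, 2023–2065.

[21] Wigner, E. P. *Characteristic vectors of bordered matrices with infinite dimensions.* Ann. of Math. 62, 1955, 548–564.
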